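\documentclass[aps,prd,amsfonts,amssymb,amsmath,eqsecnum,nofootinbib]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\begin{document}

\title{Broadband Coherent Force Measurement with Exponentially Small Quantum Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Back action evasion removes the Standard Quantum Limit (SQL) of force detection but leaves the shot noise. In the multidimensional variational measurement with three optical modes this noise is at least $B^3/2G^2$ at the edge of a band $|\Omega|\le B$, where $G$ is the pump-enhanced coupling rate. We show that two mirror-symmetric chains of passive optical modes, attached to the same transducer, reduce the noise in the whole band to $4G/(e^{2\pi G/B}-1)$ in the limit of long lossless chains. The scheme is stable, needs one pump and no squeezed light, and measures both quadratures of the force with one homodyne detector. We then prove that the exponent cannot be improved by any strategy based on classical light and passive optics, even with modulated pumps, photon counting and adaptive feedback. No linear strategy has less than half of the above noise. The largest rate at which a weak force can deliver information to such a meter is exactly $2G$.
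\end{abstract}

\maketitle

\section{Introduction}

An optical cavity with a movable boundary converts a weak force into sidebands of the light that pumps it. Membrane sensors, microresonators and gravitational wave interferometers share this principle \cite{BK,AKM}. In each case one wants the smallest noise in a given frequency band for the optical power at hand.

Part of the noise is thermal. It acts on the probe in the same way as the signal, and no readout can remove it. The rest is the quantum noise of light. It consists of shot noise and back action, and their balance gives the SQL \cite{BK}.

Back action can be evaded by stroboscopic or two-tone measurement of one mechanical quadrature \cite{BVT,CMJ}, by variational readout \cite{VM,KLMTV}, or by coherent cancellation in a quantum-mechanics-free subsystem (QMFS) \cite{TC10,TC12}. A further gain comes from reshaping the dynamics of the meter. Examples are negative optical inertia \cite{Inertia}, deamplification inside the cavity \cite{Peano,Korobko}, and $\mathcal{PT}$-symmetric coherent feedback \cite{Li}.

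Our starting point is the broadband multidimensional variational measurement of Vyatchanin, Nazmiev and Matsko \cite{VNM}. They pump the middle mode of an optical triplet, detect the two side modes separately, and subtract the back action from the data. One quadrature of the force is then measured with the noise spectral density
\begin{equation}\label{triplet}
S_f=2\gamma_m(2n_T+1)+\frac{\gamma_m^2+\Omega^2}{\mathcal K},\qquad
\mathcal K=\frac{4\gamma G^2}{\gamma^2+\Omega^2}.
\end{equation}
Here $\Omega$ is the offset from the mechanical frequency, $\gamma$ and $\gamma_m$ are the optical and mechanical relaxation rates, and $n_T$ is the thermal phonon number. The square of the coupling rate $G$ is proportional to the stored pump energy. Even with $\gamma_m=0$ and the best choice $\gamma=B$, the noise at the edge of the band $|\Omega|\le B$ is
\begin{equation}\label{tripletB}
S_{\rm triplet}=\frac{B^3}{2G^2}.
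\end{equation}
Its average over the band obeys the same power law. Movsisian {\em et al.} \cite{MNMV} extended the analysis to unequal couplings and to optical loss. They found that a matched asymmetric triplet practically reproduces \eqref{triplet}, and that loss restores part of the back action. Squeezing, which needs an additional nonlinear element, was considered in \cite{MV}.

The general bounds known to us do not say how far \eqref{tripletB} can be lowered at a given pump. The quantum Cram\'er-Rao bound \cite{TWC,Miao} is expressed through the fluctuations of the probe, which become arbitrarily large near an instability \cite{Li}. Recent bounds for arbitrary adaptive strategies \cite{RKC} are set by dissipation and vanish together with it. The bounds of \cite{Mele} concern Gaussian protocols with a limited degree of squeezing.

In this paper we find the limit set by the pump. Let $S_{\rm opt}$ be the infimum of the band-averaged noise of the two force quadratures over all linear measurements with classical input light, passive optics and coupling rate at most $G$. We show that for all $G$ and $B$
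\begin{equation}\label{main}
\frac{2G}{e^{2\pi G/B}-1}\le S_{\rm opt}\le\frac{4G}{e^{2\pi G/B}-1}.
\end{equation}
The right side is approached by a stable stationary scheme, obtained by adding passive modes to the triplet. The left side holds for time-dependent pumps and feedback as well. For nonlinear adaptive strategies with arbitrary detectors we prove the lower bound $(2G/e)\,e^{-2\pi G/B}$, which has the same exponent.

The scheme is described and solved in Section II. Losses are included in Section III. Section IV derives the limit for an arbitrary strategy. Section V compares the results with earlier work and states their limitations, and Section VI concludes the paper.

\section{Physical Model}\label{Model}

We keep the transducer and the normalization of \cite{VNM}. A mechanical mode $d$ of frequency $\omega_m$ interacts with a pumped optical mode of frequency $\omega_0$ and with two side modes $c_\pm$ of frequencies $\omega_\pm=\omega_0\pm\omega_m$. After linearization the pump enters only through the rates $G=\eta_-C_0$ and $g_1=\eta_+C_0$. Here $C_0$ is the mean pump amplitude and $\eta_\pm$ are the coupling constants, which may differ \cite{MNMV}.

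We extend the side modes into two chains of equal length $n\ge2$:
\begin{equation}
(u_1,u_2,\dots,u_n)=(d,c_+,\dots),\qquad (v_1,v_2,\dots,v_n)=(c_-,\dots).
\end{equation}
The added modes $u_3,\dots,u_n$ have frequency $\omega_+$, and $v_2,\dots,v_n$ have frequency $\omega_-$. They are not pumped and do not interact with the oscillator directly. Note that the first chain begins with the mechanical mode, so $c_-$ is the mirror image of $d$ and not of $c_+$. Only the last mode of each chain is coupled to a waveguide, with amplitude decay rate $\gamma$. All rates are small compared with $\omega_m$. Intrinsic damping is postponed to Section~\ref{Losses}.

\subsection{Hamiltonian}

In the rotating wave approximation the slow amplitudes are governed by
\begin{equation}\label{H}
H=i\hslash\Big[G\,u_1^\dag v_1^\dag+\sum_{k=1}^{n-1}g_k\big(u_k^\dag u_{k+1}+v_k^\dag v_{k+1}\big)+f_s\,u_1^\dag\Big]+\text{h.c.}+H_\gamma ,
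\end{equation}
with $g_k>0$. The term $H_\gamma$ describes the waveguides. The signal $f_s(t)$ is the complex envelope of the force divided by $\sqrt{2\hslash m\omega_m}$, where $m$ is the mass of the oscillator. The link $u_1u_2$ is the anti-Stokes scattering of the pump. All other links $g_k$ are ordinary couplings between optical resonators.

Let $\mathsf A$ be the real $n\times n$ matrix whose only nonzero entries are $\mathsf A_{k+1,k}=-\mathsf A_{k,k+1}=g_k$ and $\mathsf A_{nn}=\gamma$. Let $e_k$ be the unit vectors. The Langevin equations and the input-output relations are
\begin{subequations}\label{eom}
\begin{align}
\dot u+\mathsf Au&=(Gv_1^\dag+f_s)\,e_1+\sqrt{2\gamma}\,a_+e_n, & b_+&=-a_++\sqrt{2\gamma}\,u_n,\\
\dot v+\mathsf Av&=Gu_1^\dag\,e_1+\sqrt{2\gamma}\,a_-e_n, & b_-&=-a_-+\sqrt{2\gamma}\,v_n .
\end{align}
\end{subequations}
The inputs $a_\pm$ are in vacuum. The quadratures of any amplitude $a$ are $a_a=(a+a^\dag)/\sqrt2$ and $a_\phi=(a-a^\dag)/i\sqrt2$. Spectral densities are single-sided, so a vacuum quadrature has unit spectral density.

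\subsection{Solution}

Because the chains are identical, the combinations
\begin{equation}
X_k=\frac{u_k-v_k^\dag}{\sqrt2},\qquad Y_k=\frac{u_k+v_k^\dag}{\sqrt2}
\end{equation}
obey separate equations:
\begin{subequations}\label{XY}
\begin{align}
\dot X+(\mathsf A+Ge_1e_1^T)X&=\frac{f_s}{\sqrt2}\,e_1+\sqrt{2\gamma}\,\alpha\,e_n,\label{X}\\
\dot Y+(\mathsf A-Ge_1e_1^T)Y&=\frac{f_s}{\sqrt2}\,e_1+\sqrt{\gamma}\,(a_++a_-^\dag)\,e_n,\label{Y}
\end{align}
\end{subequations}
where $\alpha=(a_+-a_-^\dag)/\sqrt2$. All $X_k$ and $X_k^\dag$ commute with each other, so they form a QMFS. In \eqref{X} the pump adds damping $G$ without adding noise. The variables conjugate to $X$ belong to the amplified system \eqref{Y}, which does not act on $X$.

We detect
\begin{equation}
\beta=\frac{b_+-b_-^\dag}{\sqrt2}=-\alpha+\sqrt{2\gamma}\,X_n .
\end{equation}
Its two quadratures commute. If the outputs are combined in one beam, $b=b_+e^{-i\omega_mt}+b_-e^{i\omega_mt}$, the phase quadrature of that beam is $-i(\beta e^{-i\omega_mt}-\beta^\dag e^{i\omega_mt})$. One homodyne detector with the local oscillator at $\omega_0$ therefore records both $\beta_a$ and $\beta_\phi$.

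Define polynomials by
\begin{equation}\label{rec}
P_n=1,\qquad P_{n-1}=\lambda+\gamma,\qquad P_{k-1}=\lambda P_k+g_k^2P_{k+1}\quad(1\le k\le n-1).
\end{equation}
Expansion along the first row gives the characteristic polynomials of \eqref{X} and \eqref{Y}:
\begin{equation}\label{DN}
D(\lambda)=P_0+GP_1,\qquad N(\lambda)=P_0-GP_1 .
\end{equation}
The scheme is stable if all roots of $D$ and $N$ have negative real parts.

Put $\lambda=-i\Omega$ and $K=(\lambda+\mathsf A+Ge_1e_1^T)^{-1}$. Then
\begin{equation}\label{beta}
\beta=(2\gamma K_{nn}-1)\,\alpha+\sqrt\gamma\,K_{n1}f_s,\qquad
K_{n1}=(-1)^{n-1}\frac{g_1\cdots g_{n-1}}{D(\lambda)} .
\end{equation}
The coefficients of \eqref{X} are real, so $\beta_a$ responds only to $f_{s\,a}$ and $\beta_\phi$ only to $f_{s\,\phi}$. For any $\lambda$ we have
$$K+K^\dag=2K\big({\rm Re}\,\lambda+Ge_1e_1^T+\gamma e_ne_n^T\big)K^\dag .$$
The $nn$ element of this identity reads
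\begin{equation}\label{balance}
|2\gamma K_{nn}-1|^2+4\gamma\,{\rm Re}\,\lambda\sum_k|K_{nk}|^2=1-\mathcal T,\qquad
\mathcal T\equiv4\gamma G|K_{n1}|^2 .
\end{equation}
At ${\rm Re}\,\lambda=0$ the output noise is thus $1-\mathcal T$, and the power gain for the signal is $\mathcal T/4G$.

On the imaginary axis the recursion \eqref{rec} gives ${\rm Re}(P_0P_1^*)=\gamma g_1^2\cdots g_{n-1}^2$. Hence $|D|^2-|N|^2=4\gamma Gg_1^2\cdots g_{n-1}^2$, and $\mathcal T=1-|N/D|^2$. The noise referred to either quadrature of the force is
\begin{equation}\label{S}
S_f(\Omega)=4G\,\frac{1-\mathcal T}{\mathcal T}=\frac{4G\,|N|^2}{|D|^2-|N|^2}.
\end{equation}
No subtraction of back action is needed.

The simplest case is $n=2$ with $g_1=\gamma=G$. It has the same optomechanical couplings as the symmetric triplet and one added mode. Here $N=\lambda^2$ and $D=\lambda^2+2G\lambda+2G^2$, so
\begin{equation}\label{quartic}
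S_f=\frac{\Omega^4}{G^3}.
\end{equation}
At $\Omega=B$ this is lower than \eqref{tripletB} by the factor $G/2B$.

\subsection{Choice of the couplings}

The ratio $N/D$ is the reflection coefficient of a ladder network. Making it small in a band is the classical matching problem of Bode and Fano \cite{Bode,Fano}, and we use its Chebyshev solution. Let $s_n=\sin(\pi/2n)$, $\varphi_j=(2j-1)\pi/2n$, and
\begin{equation}\label{Q}
Q_\mu(\lambda)=\prod_{j=1}^n\big[\lambda+B(\sinh\mu\sin\varphi_j+i\cosh\mu\cos\varphi_j)\big].
\end{equation}
Choose any $\nu\ge0$ and define $\mu$ by
\begin{equation}\label{munu}
\sinh\mu=\sinh\nu+2s_nG/B .
\end{equation}
Appendix~\ref{Synthesis} shows that there are positive $g_k$ and $\gamma$ for which $D=Q_\mu$ and $N=Q_\nu$, and it gives a recursion for them. In particular,
\begin{equation}\label{g1}
\gamma=G+\frac{B\sinh\nu}{s_n},\qquad
g_1^2=\frac{G^2+B^2(1-s_n^2+\sinh\mu\sinh\nu)}{3-4s_n^2}.
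\end{equation}
For $\nu>0$ the scheme is strictly stable. For $\nu=0$, and also in the example \eqref{quartic}, the roots of $N$ lie on the imaginary axis. Any intrinsic damping of the kind considered in Section~\ref{Losses} moves them into the left half plane.

With $T_n$ the Chebyshev polynomial, Eq.~\eqref{S} becomes
\begin{equation}
S_f(\Omega)=4G\,\frac{T_n^2(\Omega/B)+\sinh^2n\nu}{\sinh^2n\mu-\sinh^2n\nu}.
\end{equation}
Since $|T_n|\le1$ in the band, the largest noise there is
\begin{equation}\label{Smax}
S_{\max}=\frac{4G}{\cosh^2n\mu/\cosh^2n\nu-1}.
\end{equation}
For $\nu=0$ this equals $4G/\sinh^2n\mu$. The two shortest chains give
\begin{subequations}
\begin{align}
n=2:&\quad g_1^2=G^2+\frac{B^2}{2}, & S_{\max}&=\frac{B^4}{2G(2G^2+B^2)},\\
n=3:&\quad g_1^2=g_2^2=\frac{G^2}{2}+\frac{3B^2}{8}, & S_{\max}&=\frac{4B^6}{G(4G^2+3B^2)^2},
\end{align}
\end{subequations}
both with $\gamma=G$. For $n\ge3$, $\nu=0$ and $B\le G$, Eq.~\eqref{g1} gives $g_1\le G$, so neither optomechanical coupling exceeds that of the triplet.

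A moderate length already makes the noise exponentially small. Indeed $s_n\ge1/n$, so for $\nu=0$ and $n\ge2G/B$ we have $n\mu\ge n\,{\rm arsinh}(2G/nB)\ge1.76\,G/B$.

To reach the limit, take $\nu=n^{-1/2}$ and let $n\to\infty$. Then $\mu$ and $\nu$ tend to zero while $n\nu\to\infty$, and \eqref{munu} gives $n(\mu-\nu)\to\pi G/B$. Therefore
\begin{equation}\label{limit}
S_{\max}\to\frac{4G}{e^{2\pi G/B}-1},\qquad g_1^2\to\frac{G^2+B^2}{3}.
\end{equation}
This proves the right side of \eqref{main}. Some values are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{Largest noise in the band, in units of $B$, from the closed formulas without losses. The finite chains have $\nu=0$. The SQL at the band edge equals 2. The last column is the left side of \eqref{main}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$G/B$ & triplet \eqref{tripletB} & $n=2$ & $n=3$ & $n=5$ & limit \eqref{limit} & lower bound\\
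\hline
1 & 0.5 & 0.17 & 0.082 & 0.047 & $7.5\times10^{-3}$ & $3.7\times10^{-3}$\\
2 & 0.125 & 0.028 & $5.5\times10^{-3}$ & $9.9\times10^{-4}$ & $2.8\times10^{-5}$ & $1.4\times10^{-5}$\\
5 & 0.02 & $2.0\times10^{-3}$ & $7.5\times10^{-5}$ & $7.6\times10^{-7}$ & $4.5\times10^{-13}$ & $2.3\times10^{-13}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Influence of the losses}\label{Losses}

Let every mode have the same intrinsic amplitude decay rate $\gamma_e\ge\gamma_m$, which preserves the mirror symmetry. If the optical loss exceeds $\gamma_m$, the difference is supplied to the oscillator by cold optical damping. In the opposite case loss is added to the optical modes. Let $\eta_d$ be the detection efficiency.

Equations \eqref{XY} then hold with $\mathsf A$ replaced by $\mathsf A+\gamma_e$. All eigenvalues shift to the left, so the scheme remains stable. Each $X_k$ is driven by a new vacuum noise, and \eqref{beta} holds with $\lambda=\gamma_e-i\Omega$.

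The new noises add $4\gamma\gamma_e\sum_k|K_{nk}|^2$ to the output spectrum. By \eqref{balance} the total vacuum noise is again $1-\mathcal T$. After the detector it is $1-\eta_d\mathcal T$, and the signal gain is $\eta_d\mathcal T/4G$. Thermal phonons add $4\gamma_mn_T$ to the force. We obtain the exact result
\begin{equation}\label{Sloss}
S_f=4\gamma_mn_T+4G\left(\frac{1}{\eta_d\mathcal T}-1\right),\qquad
\mathcal T=\frac{4\gamma Gg_1^2\cdots g_{n-1}^2}{|D(\gamma_e-i\Omega)|^2}.
\end{equation}
The zero-point part $2\gamma_m$ of the mechanical noise is contained in the second term. For the example \eqref{quartic}, with $\Omega,\gamma_e\ll G$ and $1-\eta_d\ll1$,
\begin{equation}
S_f\simeq4\gamma_mn_T+\frac{\Omega^4}{G^3}+8\gamma_e+4G(1-\eta_d).
\end{equation}

For the Chebyshev chain every root of $D$ lies at least $2Gs_n^2\ge2G/n^2$ from the imaginary axis. The shift by $\gamma_e$ therefore increases $|D|^2$ by at most the factor $(1+n^2\gamma_e/2G)^{2n}$. In the whole band
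\begin{equation}
S_f\le4\gamma_mn_T+\frac{S_{\max}+4G}{\eta_d}\,e^{n^3\gamma_e/G}-4G .
\end{equation}
Small losses thus add a floor of at most about $4n^3\gamma_e+4G(1-\eta_d)$.

For comparison, an inefficient detector changes the quantum noise of the symmetric triplet at $\gamma_m=0$ to $\Omega^2/\eta_d\mathcal K+(1-\eta_d)\mathcal K$. This is at least $2|\Omega|\sqrt{(1-\eta_d)/\eta_d}$, the usual loss limit of variational readout \cite{KLMTV}. The detection floor of the chain lies below this limit at the band edge if $(1-\eta_d)/\eta_d<(B/2G)^2$.

For example, take $G=2B$, $n=3$, $\nu=0$, $\eta_d=0.99$ and negligible intrinsic damping. Then \eqref{Sloss} gives at most $0.087B$ in the band, against at least $0.2B$ for the triplet at the band edge. Much larger gains need smaller losses or a phase-sensitive amplifier in front of the detector \cite{Caves}.

\section{Limit for an arbitrary measurement strategy}\label{Limit}

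We now drop the assumptions that the meter is stationary and that the detection is linear.

\subsection{Allowed strategies}

A strategy runs during $0\le t\le\tau$, including any preparation that uses the pump. It may use the following resources.

{\em a)} The apparatus contains the mechanical mode and any number of other modes, and new modes may be added at any time. All of them start in coherent states or in mixtures of coherent states, independent of the force. This covers vacuum, laser light and thermal baths.

{\em b)} The Hamiltonian is
\begin{equation}\label{Hgen}
H=H_{\rm pas}(t)+i\hslash\big[G(t)\,d^\dag c^\dag+f_s(t)\,d^\dag-\text{h.c.}\big],\qquad G(t)\ge0 .
\end{equation}
Here $H_{\rm pas}$ is any quadratic Hamiltonian that conserves the total number of quanta, plus any known linear drive. The operator $c$ is any normalized combination of the optical annihilation operators, and it may depend on time.

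{\em c)} At any moment any optical modes may be discarded or passed to a receiver. The receiver is an arbitrary quantum device with memory. It returns only classical data, and these may control everything in {\em a)} and {\em b)} except $f_s$. At the end the receiver may take all remaining modes, including $d$.

Every linearized radiation pressure interaction has the form \eqref{Hgen}. Its Stokes terms $d^\dag\sum_jG_jc_j^\dag$ define $c$ and $G(t)^2=\sum_j|G_j|^2$. Its anti-Stokes terms belong to $H_{\rm pas}$, as do detunings, filter cavities and losses. The class therefore contains the triplet with arbitrary detunings, the chains of Section~\ref{Model}, stroboscopic and two-tone measurements, and photon counting with feedback.

\subsection{Bound on the probability of a record}

Let $p(y|f_s)$ be the probability of the complete record $y$. The force and the controls are taken to be bounded and piecewise continuous. The main statement of this section is the following.

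{\em If $G(t)\le G$, there is a probability distribution $p_0(y)$, independent of the force, such that for every force and every record}
\begin{equation}\label{dom}
p(y|f_s)\le p_0(y)\,e^{L},\qquad L=2G\tau+\frac1G\int_0^\tau|f_s|^2dt .
\end{equation}
{\em If only the mean pump power is limited, $\int_0^\tau G(t)^2dt\le G^2\tau$ for every record, the same holds with $4/(3G)$ in place of $1/G$ in front of the integral.}

The proof rests on two operator inequalities, derived in Appendix~\ref{Ineq}. Write $U(w)=\exp(wd^\dag-w^*d)$ and $V(r)=\exp[r(d^\dag c^\dag-dc)]$. For any multimode coherent state $|\xi\rangle$ and any $r,h>0$,
\begin{subequations}\label{ineq}
\begin{align}
V(r)U(w)|\xi\rangle\langle\xi|U^\dag(w)V^\dag(r)&\le e^{2r+|w|^2\coth r}\,\sigma_{\xi,r},\label{ineqA}\\
U(w)|\xi\rangle\langle\xi|U^\dag(w)&\le e^{h+|w|^2/h}\,\sigma'_{\xi,h}.\label{ineqB}
\end{align}
\end{subequations}
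Here $\sigma_{\xi,r}$ and $\sigma'_{\xi,h}$ are normalized mixtures of coherent states, and {\em they do not depend on $w$}.

The case $w=0$ of \eqref{ineqA} is the two-mode form of the known robustness of nonclassicality of a squeezed state \cite{Lami}. The additional fact that we need is that an unknown displacement can be absorbed in the same classical state, at a cost of first order in the time step. Carrying an operator inequality through an adaptive protocol is a standard device of quantum information theory \cite{CMH}.

Consider first a strategy with finitely many modes, measurement times and outcomes. Divide the time into steps $\delta t$. In each step choose $\Lambda>0$ with $\Lambda\ge G(t)$, which may depend on the earlier record, and put
\begin{equation}
r=G(t)\,\delta t,\quad h=[\Lambda-G(t)]\,\delta t,\quad
w_1=\frac{r}{\Lambda}f_s,\quad w_2=\frac{h}{\Lambda}f_s .
\end{equation}
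Since $w_1+w_2=f_s\delta t$, the evolution in one step is given by the Trotter product
\begin{equation}\label{step}
e^{-iH_{\rm pas}\delta t/\hslash}\;V(r)U(w_1)\;U(w_2).
\end{equation}

Let $\rho_y$ be the unnormalized state of the apparatus and the receiver for the record $y$ obtained so far. Its trace is the probability of that record. We claim that at every stage
\begin{equation}\label{induct}
\rho_y\le e^{L_y}\sigma_y,\qquad
\sigma_y=\int P(d\xi,y)\,|\xi\rangle\langle\xi|\otimes\varrho_{\xi,y}.
\end{equation}
Here $P$ is a probability distribution over $\xi$ and $y$, the $\varrho_{\xi,y}$ are normalized states of the receiver, and neither depends on the force. Initially \eqref{induct} holds with $L_y=0$.

Every operation of the strategy is a positive map, so it may be applied to both sides of \eqref{induct}. It remains to follow the right side.

Passive evolution and known drives take coherent states to coherent states. Adding a mode preserves the form of $\sigma_y$. So does discarding a mode or passing it to the receiver, because $|\xi\rangle$ is a product state. A measurement in the receiver acts on $\varrho_{\xi,y}$ alone and splits $P$ over the new outcomes. None of these operations changes $L_y$ or involves the force.

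After $U(w_2)$ we apply \eqref{ineqB} under the integral, and after $V(r)U(w_1)$ we apply \eqref{ineqA}. If $h$ or $r$ vanishes, the corresponding operator is the identity. The form of $\sigma_y$ is restored, still without dependence on the force, and $L_y$ grows by
\begin{equation}\label{incr}
2r+h+\frac{|f_s|^2}{\Lambda^2}\big(r^2\coth r+h\big)
=\Big[G(t)+\Lambda+\frac{|f_s|^2}{\Lambda}\Big]\delta t+O(\delta t^3).
\end{equation}
This completes the induction. The trace of \eqref{induct} gives $p(y|f_s)\le e^{L_y}p_0(y)$, where $p_0(y)={\rm Tr}\,\sigma_y$ sums to one.

If $G(t)\le G$, take $\Lambda=G$, so that $G(t)+\Lambda\le2G$. If only the mean power is limited, take $\Lambda=G-G(t)+G(t)^2/G$. Then $\Lambda\ge G(t)$, $\Lambda\ge3G/4$, and $G(t)+\Lambda=G+G(t)^2/G$. These choices give the two stated values of $L$.

Finally let $\delta t\to0$ along a sequence for which $p_0$ converges. The Trotter products converge to the true evolution, which proves \eqref{dom}. Traveling waves and continuous records are limits of finitely many temporal modes and outcome bins. Since $L$ does not depend on their number, the bound holds for them too.

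\subsection{Noise and information rate}

Expand the force in $M$ waveforms with real coefficients $x_j$:
\begin{equation}
f_s=\sum_{j=1}^Mx_j\psi_j(t),\qquad
2\,{\rm Re}\int_0^\tau\psi_i^*\psi_j\,dt=\delta_{ij},\qquad
\int_0^\tau|f_s|^2dt=\frac{|x|^2}{2}.
\end{equation}
White noise of spectral density $S$ in each force quadrature gives each $x_j$ the variance $S/2$. For estimates $\tilde x_j$ we therefore define the mean noise as
\begin{equation}
\bar S=\frac2M\sum_j\big\langle(\tilde x_j-x_j)^2\big\rangle .
\end{equation}
For both quadratures in the band $|\Omega|\le B$, the $\psi_j$ are the Fourier modes of that band and $M\simeq2B\tau/\pi$ at large $\tau$. For a stable stationary meter $\bar S$ then tends to the band average of $S_f$.

{\em Linear strategies.} Call a strategy linear if $\tilde x-x$ is Gaussian with zero mean and covariance $\mathsf V/2$ independent of $x$. This is the case for unbiased linear estimates with preprogrammed pumps, homodyne or heterodyne detection and linear feedback. The estimate is a function of the record, so \eqref{dom} applies to it:
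\begin{equation}
e^{2G\tau}p_0(\tilde x)\ge\max_x\frac{\exp\big[-(\tilde x-x)^T\mathsf V^{-1}(\tilde x-x)-|x|^2/2G\big]}{\sqrt{\det\pi\mathsf V}}
=\frac{\exp\big[-\tilde x^T(\mathsf V+2G)^{-1}\tilde x\big]}{\sqrt{\det\pi\mathsf V}}.
\end{equation}
Integration over $\tilde x$ gives
\begin{equation}\label{det}
\ln\det\big(1+2G\,\mathsf V^{-1}\big)\le4G\tau .
\end{equation}
The function $\ln(1+2G/S)$ is convex in $S$, and $\bar S={\rm Tr}\,\mathsf V/M$. Hence
\begin{equation}\label{lower}
\bar S\ge\frac{2G}{e^{4G\tau/M}-1}\;\xrightarrow[\tau\to\infty]{}\;\frac{2G}{e^{2\pi G/B}-1}.
\end{equation}
This is the left side of \eqref{main}.

For a stationary meter with the same noise in both quadratures, \eqref{det} becomes a sum rule. It can be compared with an identity obeyed by every stable lossless chain:
\begin{equation}\label{sumrules}
\text{any meter:}\ \int_{-\infty}^\infty\ln\Big(1+\frac{2G}{S_f}\Big)\frac{d\Omega}{2\pi}\le2G,\qquad
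\text{chain:}\ \int_{-\infty}^\infty\ln\Big(1+\frac{4G}{S_f}\Big)\frac{d\Omega}{2\pi}=2G .
\end{equation}
The identity follows from \eqref{S}, because $\ln(D/N)$ is analytic in the right half plane and behaves as $2G/\lambda$ at infinity. No linear meter can therefore have less than half the noise of such a chain at all frequencies.

{\em Arbitrary strategies.} Let the force be random, and let $I$ be its mutual information with the record, in nats. For any distribution $p_0$ one has $I\le\langle\ln[p(y|f_s)/p_0(y)]\rangle$. So \eqref{dom} gives
\begin{equation}\label{info}
I\le2G\tau+\frac1G\int_0^\tau\langle|f_s|^2\rangle\,dt .
\end{equation}
Take independent Gaussian $x_j$ with zero mean and variance $G$. Then $I\le2G\tau+M/2$. Shannon's rate-distortion bound for a Gaussian source \cite{CT} states that any estimator requires $I\ge(M/2)\ln(2G/\bar S)$. Therefore
\begin{equation}\label{lowerNL}
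\bar S\ge\frac{2G}{e}\,e^{-4G\tau/M}\;\xrightarrow[\tau\to\infty]{}\;\frac{2G}{e}\,e^{-2\pi G/B}.
\end{equation}
This holds for biased and nonlinear estimators and for all the detectors and feedback laws allowed above. If only the mean pump power is limited, the right sides of \eqref{lower} and \eqref{lowerNL} are multiplied by $3/4$, and the exponent is unchanged.

{\em Information rate.} Let $C(\mathcal P)$ be the supremum of the long-time rate $I/\tau$ over strategies with $G(t)\le G$ and over random forces with mean $\langle|f_s|^2\rangle\le\mathcal P$. Drive a lossless chain by a Gaussian force with spectral density $4G$ in each quadrature inside the band. Its mean square is $2GB/\pi$, which is below $\mathcal P$ for small $B$. The information rate is at least $(B/\pi)\ln(1+4G/S_{\max})$, and by \eqref{limit} this tends to $2G$. Together with \eqref{info},
\begin{equation}\label{cap}
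2G\le C(\mathcal P)\le2G+\frac{\mathcal P}{G}\qquad\text{for every }\mathcal P>0 .
\end{equation}
For weak forces the maximal information rate is exactly $2G$.

\section{Discussion}

Compared with the measurement of \cite{VNM}, the scheme of Section~\ref{Model} has three advantages.
(i) Its quantum noise falls exponentially with the pump amplitude. For $S\ll B$, the pump needed to reach noise $S$ is $G^2\simeq(B/2\pi)^2\ln^2(B/S)$ instead of $G^2=B^3/2S$.
(ii) It measures both quadratures of the force at once, so the phase of the signal need not be known.
(iii) It needs no frequency-dependent subtraction of back action.
The price is $2n-3$ additional modes and a coupling rate comparable to or larger than the band.

Several ingredients of the scheme are known. A partner mode that mirrors the probe is used in \cite{TC10,TC12,Li}. The benefit of a deamplified signal quadrature was shown in \cite{Peano,Korobko}. The exponential trade-off between gain and bandwidth, and the synthesis of ladders that approach it, are classical for parametric amplifiers \cite{Aron,Matthaei} and are reviewed in \cite{Naaman}. In that language \eqref{Y} is a broadband negative-resistance amplifier with amplitude gain $|D/N|$. The new results are that the conjugate system \eqref{X} turns this gain into the force noise \eqref{S}, and that \eqref{dom} excludes a better exponent for every strategy of Section~\ref{Limit}.

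The bound extends to meters with extra squeezing. By \eqref{ineqA} with $w=0$, an additional nondegenerate parametric amplifier with rate $\kappa$ adds $2\kappa\tau$ to $L$. It can thus at best replace $G$ by $G+\kappa$ in the exponent. Input light squeezed by $e^{-2r}$ within the band is produced by $M/2$ two-mode squeezers. It adds $rM$ to $L$, and hence $2r$ to the exponent $2\pi G/B$. Squeezing the input $\alpha$ of a lossless chain multiplies its noise by $e^{-2r}$, so the chain keeps the optimal exponent.

If one quadrature of the force is known to vanish, then $M\simeq B\tau/\pi$ and the exponent in the lower bounds doubles. The doubled exponent is attainable too. The upper sideband determines a real envelope, so one may tune the oscillator to $B/2$ above the carrier of the force and design the chain for the half-width $B/2$. Using one sideband doubles the noise, which gives the limit $8G/(e^{4\pi G/B}-1)$.

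The results have limitations. We have not closed the factor of two in \eqref{main}. They concern the linearized model, and the chain is analyzed in the rotating wave approximation. The exponential law describes the quantum noise only, and the thermal and loss terms of \eqref{Sloss} set a floor. Very small noise also requires accurate mirror symmetry, since a mismatch couples the amplified variables $Y$ to the detector. We have not analyzed this tolerance or the counter-rotating corrections.

\section{Conclusion}

Passive optical chains attached to a three-mode optomechanical transducer reduce its quantum noise in a band from $B^3/2G^2$ to a value that approaches $4G/(e^{2\pi G/B}-1)$, with the same pump and without squeezed light. A single inequality for the probability of the measurement record shows that no linear strategy can do better by more than a factor of two. It also shows that no adaptive or nonlinear strategy with classical light and passive optics can improve the exponent. The origin of the limit is that a pump with coupling rate $G$ allows a weak force to deliver at most $2G$ nats per unit time.

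\appendix

\section{Synthesis of the chain}\label{Synthesis}

This is the classical ladder expansion \cite{Darlington,Fano}, included to make the derivation complete.

At the points $\Omega=B\cos(\varphi_j\pm i\mu)$ one has $T_n^2(\Omega/B)=-\sinh^2n\mu$. These are the zeros of the polynomial $Q_\mu(-i\Omega)Q_\mu(i\Omega)$. Comparing leading coefficients gives, for real $\Omega$,
\begin{equation}\label{modQ}
|Q_\mu(-i\Omega)|^2=4^{1-n}B^{2n}\big[T_n^2(\Omega/B)+\sinh^2n\mu\big].
\end{equation}
Since $\sum_j\sin\varphi_j=1/s_n$, the coefficient of $\lambda^{n-1}$ in $Q_\mu$ is $B\sinh\mu/s_n$. By \eqref{munu}, the real polynomials
\begin{equation}
P_0=\frac{Q_\mu+Q_\nu}{2},\qquad P_1=\frac{Q_\mu-Q_\nu}{2G}
\end{equation}
are monic, of degrees $n$ and $n-1$. By \eqref{modQ}, ${\rm Re}(P_0P_1^*)=(|Q_\mu|^2-|Q_\nu|^2)/4G$ is a positive constant on the imaginary axis. The maximum principle gives $|Q_\nu/Q_\mu|<1$ for ${\rm Re}\,\lambda\ge0$, so $P_1$ has no zeros there.

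Suppose now that $P_{k-1}$ and $P_k$ are real and monic, of degrees $n-k+1$ and $n-k$. Suppose also that $P_k$ has no zeros in ${\rm Re}\,\lambda\ge0$, and that ${\rm Re}(P_{k-1}P_k^*)=\Gamma_k$ is a positive constant on the axis. If $k=n$, then $P_{n-1}=\lambda+\Gamma_n$, and we set $\gamma=\Gamma_n$.

If $k<n$, the function $Z=P_{k-1}/P_k-\lambda$ is analytic and bounded in the closed right half plane. On the axis ${\rm Re}\,Z=\Gamma_k/|P_k|^2$, which is positive and tends to zero at infinity. As $Z$ has real coefficients, $Z(\infty)=0$. The minimum principle then gives ${\rm Re}\,Z>0$ in the closed half plane, and
\begin{equation}
g_k^2\equiv\lim_{\lambda\to\infty}\lambda Z=\frac1\pi\int_{-\infty}^\infty{\rm Re}\,Z(-i\Omega)\,d\Omega>0 .
\end{equation}
The polynomial $P_{k+1}=(P_{k-1}-\lambda P_k)/g_k^2=ZP_k/g_k^2$ is monic of degree $n-k-1$. It has no zeros in ${\rm Re}\,\lambda\ge0$, and it satisfies the hypothesis with $\Gamma_{k+1}=\Gamma_k/g_k^2$. By induction we obtain \eqref{rec} with positive $g_k$ and $\gamma$, and \eqref{DN} gives $D=Q_\mu$ and $N=Q_\nu$.

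It remains to derive \eqref{g1}. The rate $\gamma$ is the coefficient of $\lambda^{n-1}$ in $P_0$, which is $B(\sinh\mu+\sinh\nu)/2s_n$. To find $g_1$, use $P_0/P_1=\lambda+g_1^2/\lambda+O(\lambda^{-2})$:
\begin{equation}
\ln\frac DN=2\,{\rm artanh}\frac{GP_1}{P_0}=\frac{2G}{\lambda}+\frac{2G^3/3-2Gg_1^2}{\lambda^3}+O(\lambda^{-4}).
\end{equation}
The constants in the factors of \eqref{Q} are $B(e^\mu\zeta_j-e^{-\mu}\zeta_j^*)/2$, where $\zeta_j=ie^{-i\varphi_j}$ and $\sum_j\zeta_j^l=\sin(l\pi/2)/\sin(l\pi/2n)$ for $l=1,3$. The coefficient of $\lambda^{-3}$ in $\ln Q_\mu$ is one third of the sum of their cubes, namely
\begin{equation}
-\frac{B^3}{12s_n}\left[\frac{\sinh3\mu}{3-4s_n^2}+3\sinh\mu\right].
\end{equation}
Subtracting the same expression with $\nu$ in place of $\mu$ and using \eqref{munu} gives \eqref{g1}.

\section{Derivation of the operator inequalities}\label{Ineq}

Write $|\xi\rangle=\mathcal D(\xi)|0\rangle$, where $\mathcal D$ is a multimode displacement. Up to a phase, $V(r)U(w)\mathcal D(\xi)=\mathcal D(\xi')V(r)U(w)$, and $\xi'$ does not depend on $w$. Displacements preserve mixtures of coherent states. It therefore suffices to prove \eqref{ineqA} for the vacuum of the modes $d$ and $c$. The same remark applies to \eqref{ineqB}.

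With $\theta=\tanh r$, the normally ordered form of the two-mode squeezing operator is
$$V(r)=e^{\theta d^\dag c^\dag}(\cosh r)^{-(d^\dag d+c^\dag c+1)}e^{-\theta dc}.$$
The last factor acts trivially when $c$ is in vacuum. Hence
\begin{equation}
|\Psi\rangle\equiv V(r)U(w)|0\rangle=\frac{e^{-|w|^2/2}}{\cosh r}\,e^{\theta d^\dag(c^\dag+k)}|0\rangle,\qquad k=\frac{w}{\sinh r}.
\end{equation}
We expand this state in coherent states, as is done for single-mode squeezing in \cite{JV}. The Gaussian integral gives
\begin{equation}
e^{\theta d^\dag(c^\dag+k)}|0\rangle=\int\frac{d^2z}{\pi\theta}\,e^{-|z|^2/\theta+kz^*}e^{zd^\dag+z^*c^\dag}|0\rangle ,
\end{equation}
and $e^{zd^\dag+z^*c^\dag}|0\rangle=e^{|z|^2}|z,z^*\rangle$. Put $\bar n=\theta/(1-\theta)=e^r\sinh r$. Then
\begin{equation}
|\Psi\rangle=e^{r-|w|^2/2}\int d\omega(z)\,e^{kz^*}|z,z^*\rangle,\qquad
d\omega(z)=\frac{e^{-|z|^2/\bar n}}{\pi\bar n}\,d^2z .
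\end{equation}
The probability measure $d\omega$ does not depend on $w$. For any vector $|\Phi\rangle$ the Cauchy-Schwarz inequality gives
\begin{equation}
|\langle\Phi|\Psi\rangle|^2\le e^{2r-|w|^2}\int d\omega\,\big|e^{kz^*}\big|^2\int d\omega\,|\langle\Phi|z,z^*\rangle|^2 .
\end{equation}
The first integral equals $e^{\bar n|k|^2}=e^{|w|^2(1+\coth r)}$. This proves \eqref{ineqA} with $\sigma_{0,r}=\int d\omega\,|z,z^*\rangle\langle z,z^*|$.

For \eqref{ineqB}, let $\sigma'$ be the thermal state of $d$ with mean occupation $h$. It is a mixture of coherent states. The Cauchy-Schwarz inequality gives $|w\rangle\langle w|\le\langle w|\sigma'^{-1}|w\rangle\,\sigma'$, and
\begin{equation}
\langle w|\sigma'^{-1}|w\rangle=(1+h)\,e^{-|w|^2}\sum_{j\ge0}\frac{|w|^{2j}}{j!}\Big(1+\frac1h\Big)^j=(1+h)\,e^{|w|^2/h}\le e^{h+|w|^2/h}.
\end{equation}

\end{document}
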